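# Asymptotic rank governs cores and Helly-type theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chepoi, Dragan, and Vaxès proved that in a Gromov hyperbolic graph one ball of bounded radius intercepts half of the traffic on any finite set. They also obtained Helly and hitting set theorems for quasiconvex sets. We extend these results from rank one to every rank. Let $X$ be a CAT(0) space, an injective space, or more generally a metric space with a coarsely Lipschitz convexity, of asymptotic rank at most $n$. We prove that for every $\alpha<1/(n+1)!$ and every finite $S\subseteq X$, a ball of bounded radius meets the convex hulls of an $\alpha$-fraction of the $(n+1)$-tuples of $S$. We also prove that Helly's theorem, the fractional Helly theorem, and the Hadwiger–Debrunner $(p,q)$-theorem hold in $X$ as in $\mathbb R^n$, with points replaced by balls of bounded radius. The radii do not depend on the number of points or sets, and $X$ may have infinite dimension. For CAT(0) spaces, the core theorem and the $(p,q)$-theorem each characterize asymptotic rank at most $n$. The main tool is a higher-rank form of tree approximation for families of convex sets.

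## 1. Introduction

Narayan and Saniee [NS] observed that shortest paths in many large networks concentrate in a small region. Jonckheere, Lou, Bonahon, and Baryshnikov [JLBB] conjectured that negative curvature forces this behavior, and Chepoi, Dragan, and Vaxès [CDV] proved it: for any finite set $S$ in a $\delta$-hyperbolic graph, a ball of radius $O(\delta)$ intercepts half of the pairs of $S$. They also showed that pairwise intersecting quasiconvex sets are met by one ball, whose radius is independent of the number of sets, and they bounded hitting numbers by packing numbers for unions of quasiconvex sets.

These are coarse versions of the one-dimensional cases of three theorems on convex sets in $\mathbb R^n$: the first selection lemma [Ba, Gr], Helly's theorem, and the $(p,q)$-theorem of Alon and Kleitman [AKl]. They hold in hyperbolic spaces of every dimension because those spaces have *asymptotic rank* at most one. Asymptotic rank is the basic invariant of higher-rank hyperbolicity [We, KL, GL]. For symmetric spaces, Euclidean buildings, and proper cocompact CAT(0) spaces, it is the largest dimension of a flat [Kl].

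We show that, at large scale, rank replaces dimension in all three theorems. Our setting includes hyperbolic graphs and all CAT(0), Busemann, and injective spaces. We assume no local compactness, dimension bound, or group action. Let $X$ be such a space, of asymptotic rank at most $n$.

Our first main result is the existence of higher-rank cores (Theorem 4). For $\alpha<1/(n+1)!$, every finite set has a ball of bounded radius meeting the convex hulls of an $\alpha$-fraction of its $(n+1)$-tuples. The number $1/(n+1)!$ is the constant that Gromov [Gr] obtained for $\mathbb R^n$. For $n=1$ it is the constant $1/2$ of [CDV].

Our second main result is a $(p,q)$-theorem (Theorem 5). If among any $p$ members of a finite family of convex sets some $n+1$ intersect, then $f(n,p)$ balls of bounded radius meet all members. The radius does not depend on $p$, and the result extends to unions of boundedly many convex sets. On the way we prove the Helly, centerpoint, fractional Helly, and weak $\varepsilon$-net theorems. In $SL_m(\mathbb R)/SO(m)$, for instance, it suffices to test $m$ sets at a time, while the exact Helly theorem needs $m(m+1)/2$. In a CAT(0) space of rank greater than $n$, both main results fail for every choice of constants (Theorem 6).

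Both rest on our third main result (Theorem 1): up to a bounded error depending on $M$, any $M$ convex sets intersect like acyclic subcomplexes of an acyclic $n$-dimensional complex. For $n=1$ these are subtrees of a tree. Passing to an asymptotic cone does not prove this directly. A hole enclosed by convex sets may be arbitrarily longer than it is wide, and then no single rescaling shows it. We split its homology class into a long part and a short part, and treat the long part by induction.

Helly's theorem was known in CAT(0) spaces in terms of dimension [Kl, Fa], and so was the $(p,q)$-theorem for good covers [AKMM]. Holmsen and Hubard [HH] treat continuous images of convex sets in $\mathbb R^n$. Caprace and Lytchak [CL] proved a large-scale Jung inequality with sublinear error. The Helly theorem of [CDV] was extended to hierarchically quasiconvex sets in [HHP, HP]; those sets behave like boxes and have Helly number two. The closest results in terms of rank are the Morse lemma and slim simplex theorem of Kleiner and Lang [KL] and their converses [GL]. They require controlled density or quasi-isometrically embedded facets, which we cannot assume. Some properties of hyperbolic spaces do fail in our generality, such as the linear isoperimetric inequality [St].

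Our radii come from compactness arguments and are not explicit. In rank one, the bounds of [CDV] are sharper and algorithmic.

## 2. Preliminaries

### 2.1. Convexities

In a nonempty metric space $(X,d)$, let $B(x,r)$ be the closed ball, and put $N_r(A)=\bigcup_{x\in A}B(x,r)$. A *convexity* is a collection of subsets, called *convex*, that contains $\varnothing$ and $X$ and is closed under intersections. We write $\operatorname{conv}A$ for the smallest convex set containing $A$, and $A^r=\operatorname{conv}N_r(A)$.

For $\lambda\ge1$, a *$\lambda$-convexity* is a convexity with two further properties.

**(C1)** $C^r\subseteq N_{\lambda r}(C)$ for every convex $C$ and every $r\ge1$.

**(C2)** Every convex $C$ has a *routing*: a map $\sigma:C\times C\times[0,1]\to C$ with $\sigma(x,y,0)=x$, $\sigma(x,y,1)=y$, and
$$d(\sigma(x,y,t),\sigma(x',y',t'))\le\lambda\big(d(x,x')+d(y,y')+|t-t'|\,d(x,y)+1\big).$$

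The convex subsets of a nonempty convex set form a $\lambda$-convexity on that set.

### 2.2. Cores and hitting sets

A *profile* is a nonempty finite list of points, and a *family* is a finite list of sets. Repetitions are allowed and counted. Tuples are ordered and may have repeated entries.

An *$(\alpha,r)$-core of order $n$* for a profile $S$ is a ball of radius $r$ meeting $\operatorname{conv}\{x_0,\dots,x_n\}$ for at least an $\alpha$-fraction of the tuples in $S^{n+1}$. For a family $\mathcal Q$, let $\tau_r(\mathcal Q)$ be the least number of balls of radius $r$ needed to meet all its members.

### 2.3. Nerves

Homology has rational coefficients. Simplicial complexes contain the empty face, and $\tilde H_{-1}(\{\varnothing\})=\mathbb Q$. A complex is *acyclic* if all its reduced homology vanishes.

The *nerve* of $(C_1,\dots,C_M)$ consists of $\varnothing$ and the sets $J$ with $\bigcap_{j\in J}C_j\ne\varnothing$. By the nerve theorem, a finite union of subcomplexes whose nonempty intersections are acyclic has the homology of its nerve.

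A complex is *$n$-Leray* if its induced subcomplexes have $\tilde H_l=0$ for all $l\ge n$. Its minimal nonfaces then have at most $n+1$ vertices. We use the colorful Helly theorem of Kalai and Meshulam [KM]: *if an $n$-Leray complex on $V_0\sqcup\dots\sqcup V_n$ contains every transversal of the $V_j$, then it contains some $V_j$.*

## 3. Asymptotic rank

### 3.1. Definition and examples

The *asymptotic rank* of $X$ is the supremum of the $k$ for which subsets of $X$, rescaled by factors tending to zero, converge in the Gromov–Hausdorff sense to the unit ball of a $k$-dimensional normed space. We use a quantitative version, which is also meaningful for finite graphs.

A *$k$-grid of size $a$ and mesh $m$* is a map $\varphi:\{0,\dots,a\}^k\to X$ such that
$$m\|u-v\|_\infty\le d(\varphi(u),\varphi(v))\le2m\|u-v\|_1 .$$
Its *corner* is $\varphi(0)$. A $0$-grid is a point, and has every size and mesh.

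An *$(n,\delta,\lambda)$-space* is a metric space with a $\lambda$-convexity that contains no $(n+1)$-grid whose size and mesh are both at least $\delta$.

Such a $\delta$ exists exactly when the asymptotic rank is at most $n$. Indeed, normed balls give grids by means of an Auerbach basis. Conversely, large grids give a bi-Lipschitz cube in an asymptotic cone, and hence normed balls by Kirchheim's theorem, recalled in Lemma 2.

**Example 1.** A *conical bicombing* selects constant-speed geodesics $\sigma_{xy}:[0,1]\to X$ with
$$d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y').$$
The sets closed under taking these geodesics form a $1$-convexity. This covers ordinary convexity in CAT(0) and Busemann spaces. It also covers all injective spaces [La], including those quasi-isometric to mapping class groups [HHP].

**Example 2.** Let $G$ be a graph with $\delta$-thin triangles, with $\delta$ an integer. Call $C$ convex if, for $x,y\in C$, it contains every vertex of every $(x,y)$-geodesic that is more than $4\delta$ away from both ends.

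If $Q$ is $\epsilon$-quasiconvex and $r\ge\epsilon+2\delta$, then $N_r(Q)$ is convex. To see this, let $x,y$ be within $r$ of $x',y'\in Q$, and let $z\in[x,y]$ be more than $4\delta$ away from $x$ and $y$. Then $z$ is within $2\delta$ of a vertex $w$ of $[x,x']\cup[x',y']\cup[y',y]$, and in each case $d(w,Q)\le r-2\delta$.

Convex sets are $4\delta$-quasiconvex, so (C1) follows. For (C2), route along geodesics, replacing any vertex outside $C$ by the nearer endpoint; geodesics with close endpoints fellow travel. Asymptotic cones of sequences of such graphs are trees. Thus $G$ is a $(1,\delta',\lambda)$-space, with $\delta'$ and $\lambda$ depending only on $\delta$, and our theorems apply to all its quasiconvex sets after thickening.

### 3.2. Grids and asymptotic cones

**Lemma 1.** *Let $C$ be convex and $m\ge1$. A map $\{0,\dots,a\}^k\to C$ sending adjacent lattice points to points at distance at most $m$ extends to $\Phi:[0,a]^k\to C$ with $d(\Phi(u),\Phi(v))\le\Lambda(m\|u-v\|_1+1)$, where $\Lambda$ depends only on $k$ and $\lambda$.*

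*Proof.* Extend one coordinate at a time, setting $\Phi(u,j+t,w)=\sigma(\Phi(u,j,w),\Phi(u,j+1,w),t)$ for integers $j$ and $t\in[0,1]$. By (C2), the constant grows by a factor of at most $3\lambda$ within one slab. Points in different slabs are compared in three steps, through the slab boundaries. ∎

By McShane's extension theorem, a grid $\varphi$ of mesh $m$ has a *coordinate map* $\pi:X\to\mathbb R^k$ with $\pi\varphi(u)=u$ and $\|\pi(x)-\pi(y)\|_\infty\le d(x,y)/m$.

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. Limits in $i$, and the words "almost all $i$", refer to $\omega$. Let $Y_i$ be spaces with $\lambda$-convexities and base points, and let $s_i\to\infty$. The *cone at scale $s_i$* is the ultralimit $Y_\omega$ of the pointed spaces $(Y_i,d/s_i)$. Convex sets $C_i\subseteq Y_i$ have a possibly empty limit $C_\omega$. It inherits a routing that satisfies (C2) without the term $+1$. If $m/s_i$ is bounded, the maps of Lemma 1 near the base point have Lipschitz limits.

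A Lipschitz map $F$ from an open set $O\subseteq\mathbb R^k$ to $Y_\omega$ is *nondegenerate* if, for some Lipschitz $g:Y_\omega\to\mathbb R^N$, the differential of $g\circ F$ has rank $k$ on a set of positive measure. By the area formula, this holds if $gF(O)$ has positive $k$-dimensional Hausdorff measure.

**Lemma 2.** *If $F$ is nondegenerate, there is $x\in O$ with the following property. For every $a$ and every sufficiently small $c>0$, almost all $Y_i$ contain $k$-grids of size $a$ and mesh $cs_i$ whose corners represent $F(x)$.*

*Proof.* Kirchheim's theorem [Ki] gives, for almost every $x$, a seminorm such that
$$d(F(y),F(z))=\|y-z\|_x+o(|y-x|+|z-x|).$$
Choose such an $x$ at which $D(gF)$ is injective. Then $\|\cdot\|_x$ is a norm. An Auerbach basis $e_1,\dots,e_k$ satisfies $\|u\|_\infty\le\|\sum u_je_j\|_x\le\|u\|_1$. For small $c$, the points $F(x+\frac32c\sum u_je_j)$ satisfy the inequalities for mesh $c$ strictly when $u\ne v$. Lift these finitely many points to $Y_i$. ∎

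The next lemma produces a grid at any prescribed smaller scale.

**Lemma 3.** *Given $k,a,\lambda$, the following holds for all sufficiently large integers $b$. Suppose that a space with a $\lambda$-convexity contains a $k$-grid of size $b$, mesh $m$, and corner $o$. If $b\le s\le m$, then it contains a $k$-grid of size $a$, with mesh in $[s/b,s]$ and corner in $B(o,bm)$.*

*Proof.* We may assume $k\ge1$. For $L$-Lipschitz maps $h,h'$ from a $k$-cube of side $\ell$ to $\mathbb R^k$, changing one coordinate at a time and applying Stokes' formula gives
$$\big|\operatorname{mean}\det Dh-\operatorname{mean}\det Dh'\big|\le c_kL^{k-1}\|h-h'\|_\infty/\ell. \tag{1}$$

Suppose there are counterexamples $(Y_i,\varphi_i,m_i,s_i)$ with $b_i\to\infty$. Restrict the grids to a fixed size $a'$, chosen below. After rescaling the domain, Lemma 1 gives maps $\Phi_i:[0,a'm_i]^k\to Y_i$. Let $\pi_i$ be the coordinate maps. On integer points, $m_i\pi_i\Phi_i$ is $O(1)$-Lipschitz. It is therefore within $O(1)$ of an $O(1)$-Lipschitz map $h_i$, and $\|h_i-\mathrm{id}\|_\infty=O(m_i)$. These constants depend only on $k$ and $\lambda$. By (1), we can fix $a'$ so that $\det Dh_i$ has mean at least $1/2$.

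Cut the domain into equal cubes of side $\ell_i\in[s_i,2s_i]$. On one of them the mean is at least $1/2$. Take the cone at scale $\ell_i$, based in the image of this cube. The maps $\Phi_i$ and suitable translates of $m_i\pi_i/\ell_i$ converge to Lipschitz maps $F$ and $g$. The composition $gF$ is the uniform limit of the rescaled $h_i$, so by (1) its mean Jacobian is at least $1/2$.

Lemma 2 now gives grids of size $a$ and mesh $c\ell_i$, for a fixed $c\le1/2$, with corners within $O(m_i)$ of $\varphi_i(0)$. This is a contradiction when $b_i$ is large. ∎

## 4. Approximation by acyclic complexes

In Sections 4–7, $X$ is an $(n,\delta,\lambda)$-space, with $n\ge1$ unless stated otherwise. All radii may depend on $n,\delta,\lambda$, but not otherwise on $X$.

**Theorem 1 (Approximation).** *For every $M$ there is $r(M)\ge1$ with the following property. Given convex sets $C_1,\dots,C_M\subseteq X$, there is a finite acyclic simplicial complex $W$ of dimension at most $n$, with subcomplexes $W_1,\dots,W_M$, such that for every nonempty index set $J$:*

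1. *$W_J=\bigcap_{j\in J}W_j$ is empty or acyclic;*
2. *if $\bigcap_{j\in J}C_j\neq\varnothing$, then $W_J$ is nonempty;*
3. *if $W_J$ is nonempty, then a ball of radius $r(M)$ meets all $C_j$ with $j\in J$.*

Call a family *$R$-stable* if every subfamily met by a single ball of radius $R$ has a common point. The main step is to show that a hole in a stable family forces a grid.

**Proposition 1.** *Let $k\ge0$. Let $Y_i$ be spaces with $\lambda$-convexities, and let $(C_{i1},\dots,C_{iM})$ be $R_i$-stable families of convex subsets of $Y_i$, where $R_i\to\infty$. Suppose that they have the same nerve $\mathcal N$, and that $\tilde H_{k-1}(\mathcal N)\ne0$. Then for every $a$ there is $c>0$ such that almost all $Y_i$ contain a $k$-grid of size $a$ and mesh $m_i\ge cR_i$, whose corner is at distance at least $am_i$ from every $C_{ij}$.*

*Proof.* We omit the index $i$. All assertions are for almost all $i$, so data taking finitely many values may be treated as constant.

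Discard the empty sets. We use induction on $k$, and for fixed $k$ and $M$ on the number of nonfaces of $\mathcal N$. If $k=0$, no sets remain and any point works. Let $k\ge1$. Then $\mathcal N$ has a nonface, so the family is not stable for very large radii. Increasing $R$, we may assume that it is $R$-stable but not $2R$-stable.

Put $H=2^M$ and $\varepsilon=R/(\lambda H)$. Define
$$C_j(0)=C_j,\qquad C_j(h+1)=C_j(h)^\varepsilon,\qquad Z_J(h)=\bigcap_{j\in J}C_j(h),$$
with $Z_\varnothing(h)=Y$. For $h\le H$, (C1) gives $C_j(h)\subseteq N_R(C_j)$. Hence $Z_J(h)\ne\varnothing$ exactly when $J\in\mathcal N$.

Let $\Gamma\ge1$ be a constant depending only on $k,M,\lambda$, specified after Claim 3. For an integer $t\ge2$, put
$$T_h=\Gamma^htR,\qquad L_J(h)=Z_J(h)^{T_h}\qquad(J\in\mathcal N,\ 0\le h\le H).$$
These sets decrease with $J$ and increase with $h$.

**Claim 1.** *For some fixed $t$, the family of all $L_J(h)$ is $R'$-stable, where $R'/R\to\infty$.*

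*Proof of Claim 1.* For each $t$, this family has the same nerve for almost all $i$. That nerve increases with $t$, so it is eventually constant. Fix $t$ in that range. For each constant $t'$, (C1) shows that $N_{t'R}(L_J(h))$ lies in the corresponding set with parameter $\lceil\lambda t+t'\rceil$. Thus the family is $t'R$-stable for every constant $t'$, which proves the claim.

For a subcomplex $K\subseteq\mathcal N$ and $h<H$, put
$$Y_K=\bigcap_{J\in K}L_J(h),\qquad \mathcal L_K=\big(Y_K\cap L_J(h+1)\big)_{J\in\mathcal N\setminus K}.$$
By Claim 1, $\mathcal L_K$ is $R'$-stable in the space $Y_K$.

**Claim 2.** *There are $h<H$, a subcomplex $K$, and $p,q\ge0$ with $p+q=k$, such that $Y_K\ne\varnothing$, the nerve of $\mathcal L_K$ has $\tilde H_{p-1}\ne0$, and $\tilde H_{q-1}(K)\ne0$.*

*Proof of Claim 2.* Write $\langle L\rangle$ for the complex of all finite subsets of a set $L$, and $\Delta=\langle\{1,\dots,M\}\rangle$. For a nonempty simplex $\tau$ of $\langle Y\rangle$, define
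$$K_\tau(h)=\{J\in\mathcal N:\tau\subseteq L_J(h)\}.$$
This is a subcomplex of $\mathcal N$. It grows when $h$ increases or $\tau$ is replaced by a face.

Using unreduced simplicial chains, let $A_h$ be the quotient of $C_*(\langle Y\rangle)\otimes C_*(\Delta)$ by the subcomplex spanned by the $\tau\otimes J$ with $J\in K_\tau(h)$. Augmentation of the first factor defines a chain map $A_h\to C_*(\Delta,\mathcal N)$.

Filter both complexes by $\dim J$. For $J\in\mathcal N$, the corresponding graded piece of $A_h$ is a shift of $C_*(\langle Y\rangle,\langle L_J(h)\rangle)$, which has zero homology. For $J\notin\mathcal N$, it is a shift of $C_*(\langle Y\rangle)$. So the chain map is an isomorphism on homology. Consequently $H_k(A_h)\cong\tilde H_{k-1}(\mathcal N)\ne0$, and the quotient maps $A_h\to A_{h+1}$ are isomorphisms on homology.

Let $B_h\subseteq A_h$ be the subcomplex spanned by the $\tau\otimes J$ with $|K_\tau(h)|>h$, counting the empty face. Then $B_0=A_0$ and $B_H=0$. Choose $h$ so that $H_k(B_h)\to H_k(A_h)$ is onto but $H_k(B_{h+1})\to H_k(A_{h+1})$ is not. Let $B'\subseteq A_{h+1}$ be the sum of $B_{h+1}$ and the image of $B_h$. Then $H_k(B_{h+1})\to H_k(B')$ is not onto, so $H_k(B'/B_{h+1})\ne0$.

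The generators of this quotient satisfy $|K_\tau(h)|\ge h+1\ge|K_\tau(h+1)|$. Hence $K_\tau(h)=K_\tau(h+1)=K$ for some $K$ with $h+1$ faces. These equalities say precisely that $\tau$ lies in $Y_K$ but in no member of $\mathcal L_K$. A face of $\tau$ either has the same $K$ or contributes zero to the quotient. Therefore
$$B'/B_{h+1}\cong\bigoplus_{|K|=h+1}C_*\Big(\langle Y_K\rangle,\bigcup_{L\in\mathcal L_K}\langle L\rangle\Big)\otimes C_*(\Delta,K).$$
The Künneth formula and the nerve theorem finish the proof of the claim.

Suppose first that $q=0$. Then $K=\{\varnothing\}$, $Y_K=Y$, and $p=k$. Every member of $\mathcal L_K$ lies in one of the $M$ members $L_{\{j\}}(h+1)$, so the nerve of these $M$ sets has $\tilde H_{k-1}\ne0$. They form an $R'$-stable family. They contain the sets $N_{2R}(C_j)$, so their nerve has fewer nonfaces than $\mathcal N$. The induction hypothesis gives the required grid.

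From now on let $q\ge1$, so that $p<k$. We will combine a $p$-grid in $Y_K$ with the homology of $K$. Put
$$U=\{x\in[0,1]^M:\operatorname{supp}x\in K\},\qquad U'=\{x\in U:\max_jx_j=1\}.$$
The polyhedron $U$ is triangulated by the simplices with vertices $\mathbf 1_{J_0},\dots,\mathbf 1_{J_l}$, where $J_0\subsetneq\dots\subsetneq J_l$ belong to $K$. Thus $U'$ is the barycentric subdivision of $K$, and $U$ is the cone over it. In particular, $H_q(U,U')\ne0$.

**Claim 3.** *Let $\varphi$ be a $p$-grid in $Y_K$ of fixed size $a_0$ and mesh $m\ge T_h$, and let $P=[0,a_0]^p$. In the cone at scale $m$ based at $\varphi(0)$, there is a map $G:P\times U\to Y_\omega$, Lipschitz on the product of $P$ with each simplex, such that*

* *$G(u,x)\in C_j(h)_\omega$ whenever $x_j=1$;*
* *$G(u,x)$ is within $\Lambda$ of the limit of $\varphi(\lfloor u\rfloor)$, where $\Lambda$ depends only on $k,M,\lambda$.*

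*Proof of Claim 3.* For $J\in K$, use (C1) to choose a point of $Z_J(h)$ within $\lambda m$ of each grid point. Lemma 1 and passage to the limit give a Lipschitz map $\Phi_J:P\to Z_J(h)_\omega$. Set $G(u,\mathbf 1_J)=\Phi_J(u)$.

Extend over the simplex of a chain $J_0\subsetneq\dots\subsetneq J_l$ by induction on $l$. For $x$ in the face opposite $\mathbf 1_{J_0}$, put
$$G\big(u,(1-\theta)\mathbf 1_{J_0}+\theta x\big)=\sigma_{J_0}\big(\Phi_{J_0}(u),\,G(u,x),\,\max\{0,2\theta-1\}\big),$$
where $\sigma_{J_0}$ is the routing of $Z_{J_0}(h)_\omega$. These maps are Lipschitz, agree on common faces, and take values in $Z_{J_0}(h)_\omega$. In the interior of the simplex, $x_j=1$ exactly when $j\in J_0$, which gives the first property. Each value of $G$ uses at most $M$ routings, which gives the second.

Now fix an integer $a_0>2\Lambda+4$. Choose $b$ so that Lemma 3 holds for size $a_0$ in all dimensions below $k$, and set $\Gamma=b(\Lambda+2ka_0+1)$. These choices depend only on $k,M,\lambda$, as promised.

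Apply the induction hypothesis to $\mathcal L_K$ in $Y_K$. It gives a $p$-grid of size $b+1$ and mesh $m'$, with $m'/R\to\infty$, whose corner is at distance at least $(b+1)m'$ from every member of $\mathcal L_K$. Lemma 3 with $s=bT_h$ then gives a $p$-grid $\varphi$ in $Y_K$ of size $a_0$ and mesh $m\in[T_h,bT_h]$. Its corner $o$ lies in no member of $\mathcal L_K$. It follows that

$$\text{if } y\in B(o,T_{h+1}) \text{ and } B(y,\varepsilon) \text{ meets } C_j(h) \text{ for all } j\in J,\text{ then } J\in K. \tag{2}$$

Indeed, such a $y$ lies in $Z_J(h+1)$, so $J\in\mathcal N$ and $o\in Y_K\cap L_J(h+1)$.

Take $G$ from Claim 3, and let $\pi:Y_\omega\to\mathbb R^p$ be the limit of the coordinate maps. Since $m=O(R)$, the number $e=\lim\varepsilon/m$ is positive. Define a Lipschitz map $\psi:Y_\omega\to[0,1]^M$ by
$$\psi_j(y)=\max\{0,\,1-d(y,C_j(h)_\omega)/e\},$$
with $\psi_j=0$ if the limit set is empty. By the choice of $\Gamma$, the values of $G$ are represented by points of $B(o,T_{h+1})$. By (2), $\psi G$ takes values in $U$.

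Let $O$ be the open $\ell_\infty$-ball of radius one about the center of $P$. Consider the pairs
$$(D,D')=(P,\partial P)\times(U,U'),\qquad (E,E')=(\mathbb R^p,\mathbb R^p\setminus O)\times(U,U').$$
The map $\Theta=(\pi G,\psi G)$ sends $(D,D')$ to $(E,E')$, and it is homotopic to the inclusion as a map of pairs. In the first coordinate, use the linear homotopy. It keeps $\partial P$ outside $O$ because $\|\pi G(u,x)-u\|_\infty\le\Lambda+1$. In the second coordinate, move linearly from $\psi G(u,x)$ to its coordinatewise minimum with $x$, and then to $x$. This path stays in $U$, and its $j$th coordinate is constantly $1$ whenever $x_j=1$.

The inclusion is an isomorphism on $H_k\cong H_q(U,U')\ne0$. Hence $\Theta$ remains nonzero on relative $H_k$ when restricted to $D_0=P\times U^{(q)}$, where $U^{(q)}$ is the $q$-skeleton.

Put $A=\Theta(D_0)$. We claim that $A\setminus E'$ has positive $k$-dimensional Hausdorff measure. Otherwise its topological dimension is less than $k$, by Szpilrajn's theorem [HW, Chapter VII]. Then the Čech group $\check H^k(A,A\cap E')=\check H^k_c(A\setminus E')$ vanishes. This is impossible, since the nonzero map induced by $\Theta|_{D_0}$ on cohomology factors through it.

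Thus $G$ is nondegenerate on an open subset of a $k$-cell of $D_0$ on which $\Theta$ avoids $E'$. There every $\psi_jG$ is less than $1$, so each value of $G$ has positive distance from every $C_j(h)_\omega$. Lemma 2 with sufficiently small $c$ gives the required grids, of mesh $cm\ge cR$. ∎

*Proof of Theorem 1.* For $k>n$, a $k$-grid contains an $(n+1)$-grid. Proposition 1 therefore gives $R=R(M,n,\delta,\lambda)\ge1$ such that, in any $(n,\delta,\lambda)$-space, the nerve of an $R$-stable family of at most $M$ convex sets has $\tilde H_l=0$ for $l\ge n$.

While our family is not $R$-stable, replace each $C_j$ by $C_j^R$. Every replacement adds a face to the nerve. We end with an $R$-stable family whose members lie within $r(M)=2^M\lambda R$ of the original ones. Let $\mathcal N$ be its nerve. For $J\in\mathcal N$, the link of $J$ is the nerve of the traces of the other sets on $\bigcap_{j\in J}C_j$. These traces form an $R$-stable family in that convex set. So every link has $\tilde H_l=0$ for $l\ge n$.

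We build $W$ in stages indexed by the faces $J\in\mathcal N$, in order of decreasing size. The complex $W_J$ consists of the simplices created at stages $I\supseteq J$. Thus $W_J\cap W_{J'}=W_{J\cup J'}$, and $W_J$ is empty for $J\notin\mathcal N$.

At stage $J$, the complex $V=\bigcup_{j\notin J}W_{J\cup\{j\}}$ has already been built. By the nerve theorem it has the homology of the link of $J$, so $H_n(V)=0$. Attach a cone with a new apex over the $(n-1)$-skeleton of $V$. The result has no reduced homology below degree $n$. As long as there is a nonzero $n$-cycle, delete a new $n$-simplex from its support; one exists because $H_n(V)=0$. This does not change the lower homology. The resulting complex $W_J$ is acyclic. Finally, take $W=W_\varnothing$ and $W_j=W_{\{j\}}$. ∎

Every subcomplex of $W$ has $\tilde H_l=0$ for $l\ge n$, so the nerve of the $W_j$ is $n$-Leray. Section 2.3 now gives the following.

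**Corollary 1.** *(a) If any $n+1$ members of a family of at most $M$ convex sets intersect, then a ball of radius $r(M)$ meets all members.*

*(b) Put $r_1=r((n+1)^2)$. Let $\mathcal Q_0,\dots,\mathcal Q_n$ be nonempty families of at most $n+1$ convex sets each. If $Q_0\cap\dots\cap Q_n\ne\varnothing$ for all choices of $Q_j\in\mathcal Q_j$, then $\tau_{r_1}(\mathcal Q_j)=1$ for some $j$.*

## 5. Helly theorems for convex sets

We now remove the dependence of the radius on the number of sets. The following lemma lets us use induction on the rank. Its proof adapts the idea of the higher-rank Morse lemma [KL].

**Lemma 4.** *Let $B\ge1$. For every sufficiently large $\rho$ there is $\delta'$, depending only on $n,\delta,\lambda,B,\rho$, with the following property. If no ball of radius $\rho$ meets all members of a family $\mathcal Q$ of convex sets, then every nonempty convex $Z\subseteq\bigcap_{Q\in\mathcal Q}N_{B\rho}(Q)$ is an $(n-1,\delta',\lambda)$-space.*

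*Proof.* Let $a$ be large in terms of $n$ and $\lambda$. Take $b$ from Lemma 3, and put $\delta'=bB\rho$. Suppose there are counterexamples $(X_i,\mathcal Q_i,Z_i)$ with $\rho_i\to\infty$. By Lemma 3, $Z_i$ contains an $n$-grid of size $a$ and mesh $m_i\in[B\rho_i,bB\rho_i]$. In the cone at scale $m_i$ based at its corner, we obtain a Lipschitz extension $\Phi:P=[0,a]^n\to X_\omega$ of the grid, and a coordinate map $\pi$.

Consider any sequence $Q_i\in\mathcal Q_i$. Move each grid point by at most $m_i$ into $Q_i$, and apply Lemma 1. In the limit we get a Lipschitz map $\Phi_Q:P\to Q_\omega$. The Lipschitz homotopy $G(u,t)=\sigma(\Phi(u),\Phi_Q(u),t)$ satisfies
$$\|\pi G(u,t)-u\|_\infty\le\Lambda,$$
where $\Lambda$ depends only on $n$ and $\lambda$. We require $a>2\Lambda+2$.

Let $\chi$ be a smooth function of integral one on $\mathbb R^n$, supported in the unit ball about the center of $P$. Define a compactly supported signed measure on $X_\omega$ by
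$$\mu=\Phi_*\big(\chi(\pi\Phi)\det D(\pi\Phi)\,du\big),$$
and define $\mu_Q$ in the same way from $\Phi_Q$. The map $\pi\Phi$ has degree one over the support of $\chi$, so $\mu(X_\omega)=1$.

Let $f$ be a bounded Lipschitz function on $X_\omega$, and put $\xi=f\cdot(\chi\circ\pi)$. Then $\xi G$ vanishes on $\partial P\times[0,1]$. Stokes' formula for Lipschitz maps gives
$$\int f\,d\mu-\int f\,d\mu_Q=\pm\int_{P\times[0,1]}\det D(\xi G,\pi G).$$
The integrand vanishes almost everywhere, since otherwise Lemma 2 would produce forbidden $(n+1)$-grids. Hence $\mu=\mu_Q$, and the support of $\mu$ lies in $Q_\omega$.

The measure $\mu$ does not depend on the sequence $(Q_i)$. Choose a point $y=(y_i)$ in its support, and then choose $Q_i\in\mathcal Q_i$ missing $B(y_i,\rho_i)$. This gives $d(y,Q_\omega)\ge1/(bB)$, a contradiction. ∎

**Theorem 2 (Helly property).** *For $n\ge0$ there is $r_2$ such that, if any $n+1$ members of a finite family of convex sets in $X$ intersect, then a ball of radius $r_2$ meets all members.*

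*Proof.* We use induction on $n$. The diameters of $(0,\delta,\lambda)$-spaces are uniformly bounded. Otherwise, routes between increasingly distant points would give a nonconstant Lipschitz path in a cone, and Lemma 2 would give forbidden $1$-grids. This settles $n=0$.

Let $n\ge1$ and $M=4(n+1)$. Fix $\rho\ge r(M)$ so that Lemma 4 holds with $B=2\lambda^2$. We may assume that no ball of radius $\rho$ meets all members of the family $\mathcal Q$. Let $\mathcal Q_0$ be a subfamily of least size $t$ with the same property. Then $t\ge n+2$.

Add any $n$ members of $\mathcal Q$ to $\mathcal Q_0$. Divide the resulting family into at most $M$ groups of size at most $\lceil2t/M\rceil$. Any $n+1$ groups contain fewer than $t$ sets. Indeed, either the groups are singletons, or $\lceil2t/M\rceil<4t/M$.

Assign to each group the intersection of the sets $Q^\rho$ over its members. By minimality of $t$, any $n+1$ of these intersections meet. Corollary 1(a) gives a point within $2\lambda\rho$ of every member of $\mathcal Q_0$ and of the $n$ added sets.

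Put $Z=\bigcap_{Q\in\mathcal Q_0}Q^{2\lambda\rho}$. We have shown that any $n$ of the convex sets $Z\cap Q^{2\lambda\rho}$, $Q\in\mathcal Q$, intersect. By (C1) and Lemma 4, $Z$ is an $(n-1,\delta',\lambda)$-space. By induction, a ball of bounded radius meets all these sets. Increasing its radius by $2\lambda^2\rho$ finishes the proof. ∎

**Corollary 2 (Centerpoints).** *Every profile $S$ has a point $c$ such that $B(c,r_2)$ meets each convex set containing more than $\frac n{n+1}|S|$ points of $S$.*

*Proof.* Apply Theorem 2 to the hulls of the sublists of $S$ with more than $\frac n{n+1}|S|$ entries. ∎

**Remark 1.** In Example 2 this recovers the exact fraction $1/2$ of [CDV]. For $x\in S$, the geodesics from $x$ that miss $B(c,r_2+3\delta)$ have a $\delta$-quasiconvex union. Its $3\delta$-neighborhood is convex and misses $B(c,r_2)$, so it contains at most half of $S$.

The next two proofs follow Holmsen's derivation of the fractional Helly theorem from the colorful one [Ho], keeping track of the radii. Call an $(n+1)$-tuple of sets *$s$-scattered* if no ball of radius $s$ meets all of them.

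**Lemma 5.** *For every $s\ge1$ there is $s'$ such that the following holds for all $\beta,\eta>0$. Let $\mathcal Q$ be a family of $N$ convex sets, and suppose that each ball of radius $s'$ meets at most $\beta N$ of them. Then each subfamily of at least $(\beta+\eta)N$ members contains at least $(\eta N/(n+1))^{n+1}$ $s$-scattered tuples.*

*Proof.* Call a group of at most $n+1$ members *bad* if no ball of radius $r_1$ meets all their thickenings $Q^s$. In the given subfamily, take a maximal collection of disjoint bad groups, and let $t$ be their number.

Theorem 2 applies to the sets $(Q^s)^{r_1}$ for the remaining members. So one ball of radius $s'=r_2+\lambda r_1+\lambda s$ meets all those members. Hence $(n+1)t\ge\eta N$.

By Corollary 1(b), each of the $t^{n+1}$ sequences of $n+1$ chosen groups has a transversal whose thickenings have no common point. These transversals are distinct and $s$-scattered. ∎

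**Theorem 3 (Fractional Helly property).** *There is $r_3$, and for every $\alpha\in(0,1]$ there is $\beta=\beta(n,\alpha)>0$, with the following property. If an $\alpha$-fraction of the $(n+1)$-tuples of a family $\mathcal Q$ of convex sets intersect, then a ball of radius $r_3$ meets a $\beta$-fraction of $\mathcal Q$.*

*Proof.* Let $r_3$ be the radius $s'$ of Lemma 5 for $s=r_1$. Define
$$\alpha_{n+1}=\alpha,\qquad \alpha_{j-1}=\frac{\alpha_j}2\Big(\frac{\alpha_j}{4n+4}\Big)^{n+1},\qquad\beta=\alpha_1/4.$$
Suppose that the conclusion fails. Let $F_{n+1}$ be the set of intersecting tuples.

Assume that $F_j\subseteq\mathcal Q^j$ has density at least $\alpha_j$. For at least an $\alpha_j/2$-fraction of the $v\in\mathcal Q^{j-1}$, the subfamily $\{Q:(v,Q)\in F_j\}$ has density at least $\alpha_j/2$. Apply Lemma 5 to these subfamilies with $\eta=\alpha_j/4$, and average. We obtain an $r_1$-scattered tuple $\mathcal T_j$ and a set $F_{j-1}$ of density at least $\alpha_{j-1}$, such that $(v,Q)\in F_j$ for all $v\in F_{j-1}$ and $Q\in\mathcal T_j$.

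After $n+1$ steps, every transversal of $\mathcal T_1,\dots,\mathcal T_{n+1}$ intersects. This contradicts Corollary 1(b). ∎

## 6. Existence of cores

**Theorem 4 (Existence of cores).** *For every $0<\alpha<1/(n+1)!$ there is $r=r(n,\delta,\lambda,\alpha)$ such that every profile in $X$ has an $(\alpha,r)$-core of order $n$.*

We first treat profiles of bounded size. The averaging in the next proof is that of Gromov [Gr] and Karasev [Ka]. We conclude with a trace argument, which applies to the complex $W$.

**Lemma 6.** *For every $N$ there is $s\ge1$ such that every profile $x_1,\dots,x_N$ has a $(\frac1{(n+1)!},s)$-core of order $n$.*

*Proof.* Let $\Sigma$ be the $n$-skeleton of the simplex on $[N]=\{1,\dots,N\}$. Apply Theorem 1 to the sets $\operatorname{conv}\{x_j:j\in I\}$, for nonempty $I\in\Sigma$. Denote the corresponding subcomplexes of $W$ by $W(I)$. The complexes $V(I)=\bigcap_{I'\supseteq I}W(I')$ are acyclic and increase with $I$. The acyclic carrier theorem gives an augmentation-preserving chain map $f:C_*(\Sigma)\to C_*(W)$ with $f(I)$ supported in $V(I)$.

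For a vertex $w$ of $W$, let $\mathcal H_w$ be the set of tuples $(j_0,\dots,j_n)\in[N]^{n+1}$ with $w\in W(\{j_0,\dots,j_n\})$. Let $\theta$ be the largest density of these sets. By part 3 of Theorem 1, it suffices to prove $\theta\ge1/(n+1)!$. Suppose otherwise.

We choose labels $z(\tau)\in[N]$ for the simplices of $W$, in order of increasing dimension. A *full flag* of an $l$-simplex $\tau$ is a chain $\phi=(\tau_0\subset\dots\subset\tau_l=\tau)$ with $\dim\tau_j=j$. Let $e(\phi)$ be the probability that a uniformly random completion of $(z(\tau_0),\dots,z(\tau_l))$ to an $(n+1)$-tuple belongs to $\mathcal H_{\tau_0}$. Let $E(\tau)$ be the sum of $e(\phi)$ over the full flags of $\tau$.

The average of $E(\tau)$ over all choices of $z(\tau)$ is at most $\theta$ if $l=0$. For $l>0$, it equals the sum of $E(\tau')$ over the $l+1$ facets $\tau'$. We can therefore ensure that
$$E(\tau)\le(l+1)!\,\theta<1.$$
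Every full flag then has a completion outside $\mathcal H_{\tau_0}$. Hence
$$\tau_0\notin V(\{z(\tau_0),\dots,z(\tau_l)\}). \tag{3}$$

The labels define a simplicial map $z$ from the barycentric subdivision of $W$ to $\Sigma$. Consider the chain endomorphism $f\circ z_\#\circ\mathrm{sd}$ of $C_*(W)$. The image of a simplex $\tau$ is a sum over its full flags, and by (3) no summand involves $\tau$. So the trace is zero in every degree. But $W$ is acyclic and the map preserves the augmentation, so its Lefschetz number is $1$. This contradicts the Hopf trace formula. ∎

To pass to arbitrary profiles we use a sampling lemma. It is an elementary case of the container method [BMS, ST], applied to sampling as in [BS]. For $\mathcal H\subseteq\Omega^k$, call $I\subseteq\Omega$ *independent* if $\mathcal H\cap I^k=\varnothing$.

**Lemma 7.** *Given $k$ and $\gamma,\eta>0$, the following holds for all sufficiently large $M$. Let $\Omega$ be finite and $\mathcal H\subseteq\Omega^k$. Suppose that $|\mathcal H\cap A^k|\ge\gamma|\Omega|^k$ whenever $|A|\ge b|\Omega|$. Draw $M$ independent uniform elements of $\Omega$. Then the expected largest fraction of them lying in an independent set is less than $b+\eta$.*

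*Proof.* Fix an independent set $I$, and start with $A=\Omega$. While $|A|\ge b|\Omega|$, proceed as follows. Call a $j$-tuple *heavy* if it has at least $2^{-j}\gamma|\Omega|^{k-j}$ extensions in $\mathcal H\cap A^k$. The empty tuple is heavy. Choose a longest heavy tuple $v$ with entries in $I$; its length is less than $k$. The set of $w$ for which $(v,w)$ is heavy lies in $A\setminus I$. Counting the extensions of $v$ shows that this set has at least $2^{-k}\gamma|\Omega|$ elements. Remove it from $A$.

After at most $2^k/\gamma$ rounds, we have $I\subseteq A$ and $|A|<b|\Omega|$. The set $A$ is determined by the list of tuples $v$.

When $I$ consists of sampled elements, this list is specified by $O(1)$ positions in the sample, in one of $M^{O(1)}$ ways. The constants depend only on $k$ and $\gamma$. Fix such a specification and condition on its entries. If it yields a set $A$ of density less than $b$, then by Hoeffding's inequality more than $(b+\eta/2)M$ of the other entries lie in $A$ with probability at most $e^{-\eta^2M/2}$. A union bound completes the proof. ∎

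*Proof of Theorem 4.* Define $\eta$ by $\alpha+3\eta=1/(n+1)!$, and put $\gamma=(\eta/(n+1))^{n+1}$. Choose $M$ as in Lemma 7 with $k=n+1$, and put $N=(n+1)M$. Take $M$ so large that the fraction of tuples in $[N]^{n+1}$ with a repeated index is less than $\eta$. Take $s$ from Lemma 6, and let $r$ be the corresponding radius $s'$ of Lemma 5.

Suppose that a profile $S$ has no $(\alpha,r)$-core of order $n$. Regard $\Omega=S^{n+1}$ as a family of convex hulls, and let $\mathcal H$ consist of its $s$-scattered tuples. By Lemma 5, the hypothesis of Lemma 7 holds with $b=\alpha+\eta$. The hulls met by one ball of radius $s$ form an independent set. So among $M$ random hulls, the expected largest fraction met by such a ball is less than $\alpha+2\eta$.

We can also generate these hulls by drawing $N$ independent points of $S$, permuting them at random, and cutting the list into $M$ blocks. Before permuting, apply Lemma 6. It gives a ball of radius $s$ meeting the hulls of at least an $(\alpha+2\eta)$-fraction of the tuples with distinct indices. Each block is a uniformly random such tuple. The expected fraction of the $M$ hulls met by this ball is therefore at least $\alpha+2\eta$, a contradiction. ∎

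## 7. Hitting sets for unions of convex sets

Let $r_4$ be the radius of Theorem 4 for $\alpha=1/(2(n+1)!)$. The greedy argument of [ABFK] turns cores into weak $\varepsilon$-nets.

**Proposition 2 (Weak nets).** *For every profile $S$ and every $\varepsilon\in(0,1]$, at most $2(n+1)!\,\varepsilon^{-(n+1)}$ balls of radius $r_4$ suffice to meet all convex sets containing an $\varepsilon$-fraction of $S$.*

*Proof.* If such a convex set $C$ misses all balls chosen so far, add a core of the profile $S\cap C$. The new ball meets the hulls of at least $(\varepsilon|S|)^{n+1}/(2(n+1)!)$ tuples. These hulls lie in $C$, so no earlier ball met them. There are only $|S|^{n+1}$ tuples. ∎

**Theorem 5 ($(p,q)$-theorem).** *There is $r=r(n,\delta,\lambda)$, and for all $p\ge n+1$ and $\kappa\ge1$ there is $f(n,p,\kappa)$, with the following property. Let $\mathcal Q$ be a finite family of nonempty subsets of $X$, each a union of at most $\kappa$ convex sets. If among any $p$ members some $n+1$ intersect, then $\tau_r(\mathcal Q)\le f(n,p,\kappa)$.*

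*Proof.* We follow the scheme of [AKl, AKa]. Take any nonempty list of members of $\mathcal Q$, with repetitions. Among $l=(p-1)n+1$ independent draws from it, either $p$ different members occur or one member occurs $n+1$ times. Hence at least a $\binom l{n+1}^{-1}$-fraction of its $(n+1)$-tuples intersect.

Replace each member by exactly $\kappa$ convex pieces, repeating pieces if necessary. The fraction of intersecting tuples is now at least $\alpha=\kappa^{-(n+1)}\binom l{n+1}^{-1}$. By Theorem 3, a ball of radius $r_3$ meets a $\beta(n,\alpha)$-fraction of the pieces, and hence of the list.

Balls of radius $r_3$ have only finitely many intersection patterns with $\mathcal Q$. By linear programming duality, there is a profile $S$ such that each $N_{r_3}(Q)$, $Q\in\mathcal Q$, contains a $\beta$-fraction of $S$. So each $Q$ has a convex piece $C$ for which $C^{r_3}$ contains a $\beta/\kappa$-fraction of $S$. Apply Proposition 2 with $\varepsilon=\beta/\kappa$, and take $r=r_4+\lambda r_3$. ∎

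## 8. Necessity of the rank condition

**Theorem 6 (Characterization of rank).** *For a CAT(0) space $X$ with its usual convexity and for $n\ge1$, the following are equivalent.*

1. *The asymptotic rank of $X$ is at most $n$.*
2. *For some $\alpha>0$ and $r$, every profile has an $(\alpha,r)$-core of order $n$.*
3. *For some $f$ and $r$, every finite family $\mathcal Q$ of convex sets, any $n+1$ of which intersect, has $\tau_r(\mathcal Q)\le f$.*

*Proof.* Theorems 4 and 2 show that condition 1 implies the other two. Suppose that the rank exceeds $n$. Rescaling the subsets in the definition of rank more slowly, we find a cone $X_\omega$ containing an entire $(n+1)$-dimensional normed space $E$. Since $X_\omega$ is CAT(0), $E$ is Euclidean and convex, and the nearest-point projection $\pi:X_\omega\to E$ is $1$-Lipschitz.

Let $A\subseteq E$ be finite, and represent it by sets $A_i\subseteq X$. Balls in $X$ are convex. So each $y\in(\operatorname{conv}A_i)_\omega$ satisfies
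$$|\pi(y)-z|\le d(y,z)\le\max_{x\in A}|x-z|\qquad\text{for all }z\in E.$$
Thus $\pi(y)$ lies in the Euclidean hull of $A$. Consequently, if balls of a fixed radius meet the hulls of the representatives of several finite sets for almost all $i$, then the Euclidean hulls of those sets intersect.

To disprove condition 2, take $N$ generic points of $E$. No $n+2$ disjoint subsets of size at most $n+1$ have intersecting hulls. So the tuples whose hulls contain a given point all use one of at most $(n+1)^2$ points. Their fraction is at most $(n+1)^3/N$. For $N>(n+1)^3/\alpha$, almost all representing profiles have no $(\alpha,r)$-core.

To disprove condition 3, take $N$ hyperplanes in general position in $E$, and choose representatives of the vertices of their arrangement. For each hyperplane, take the hull in $X$ of the representatives of its vertices. Any $n+1$ of these hulls intersect. For almost all $i$, no ball of radius $r$ meets $n+2$ of them. Hence $\tau_r\ge N/(n+1)$, and $N$ is arbitrary. ∎

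## References

[ABFK] N. Alon, I. Bárány, Z. Füredi, D. Kleitman, Point selections and weak ε-nets for convex hulls, *Combin. Probab. Comput.* 1 (1992).

[AKa] N. Alon, G. Kalai, Bounding the piercing number, *Discrete Comput. Geom.* 13 (1995).

[AKMM] N. Alon, G. Kalai, J. Matoušek, R. Meshulam, Transversal numbers for hypergraphs arising in geometry, *Adv. Appl. Math.* 29 (2002).

[AKl] N. Alon, D. Kleitman, Piercing convex sets and the Hadwiger–Debrunner (p,q)-problem, *Adv. Math.* 96 (1992).

[BMS] J. Balogh, R. Morris, W. Samotij, Independent sets in hypergraphs, *J. Amer. Math. Soc.* 28 (2015).

[Ba] I. Bárány, A generalization of Carathéodory's theorem, *Discrete Math.* 40 (1982).

[BS] E. Blais, C. Seth, Testing graph properties with the container method, *FOCS* 2023.

[CL] P.-E. Caprace, A. Lytchak, At infinity of finite-dimensional CAT(0) spaces, *Math. Ann.* 346 (2010).

[CDV] V. Chepoi, F. F. Dragan, Y. Vaxès, Core congestion is inherent in hyperbolic networks, *SODA* 2017.

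[Fa] B. Farb, Group actions and Helly's theorem, *Adv. Math.* 222 (2009).

[GL] T. Goldhirsch, U. Lang, Characterizations of higher rank hyperbolicity, arXiv:2112.15565.

[Gr] M. Gromov, Singularities, expanders and topology of maps. Part 2, *Geom. Funct. Anal.* 20 (2010).

[HHP] T. Haettel, N. Hoda, H. Petyt, Coarse injectivity, hierarchical hyperbolicity, and semihyperbolicity, *Geom. Topol.* 27 (2023).

[HP] M. Hagen, H. Petyt, Projection complexes and quasimedian maps, arXiv:2108.13232.

[Ho] A. F. Holmsen, Large cliques in hypergraphs with forbidden substructures, *Combinatorica* 40 (2020).

[HH] A. F. Holmsen, A. Hubard, Overlap-Helly theorems, arXiv:2609.10023.

[HW] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton University Press, 1941.

[JLBB] E. Jonckheere, M. Lou, F. Bonahon, Y. Baryshnikov, Euclidean versus hyperbolic congestion in idealized versus experimental networks, *Internet Math.* 7 (2011).

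[KM] G. Kalai, R. Meshulam, A topological colorful Helly theorem, *Adv. Math.* 191 (2005).

[Ka] R. Karasev, A simpler proof of the Boros–Füredi–Bárány–Pach–Gromov theorem, *Discrete Comput. Geom.* 47 (2012).

[Ki] B. Kirchheim, Rectifiable metric spaces: local structure and regularity of the Hausdorff measure, *Proc. Amer. Math. Soc.* 121 (1994).

[Kl] B. Kleiner, The local structure of length spaces with curvature bounded above, *Math. Z.* 231 (1999).

[KL] B. Kleiner, U. Lang, Higher rank hyperbolicity, *Invent. Math.* 221 (2020).

[La] U. Lang, Injective hulls of certain discrete metric spaces and groups, *J. Topol. Anal.* 5 (2013).

[NS] O. Narayan, I. Saniee, Large-scale curvature of networks, *Phys. Rev. E* 84 (2011).

[ST] D. Saxton, A. Thomason, Hypergraph containers, *Invent. Math.* 201 (2015).

[St] S. Stadler, CAT(0) spaces without linear filling at the asymptotic rank, arXiv:2609.33633.

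[We] S. Wenger, The asymptotic rank of metric spaces, *Comment. Math. Helv.* 86 (2011).
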